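\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mj}{\mathsf{j}}
\newcommand{\Mn}{\mathbf{M}_n^s}
\newcommand{\dF}{d_{\mathrm{FPP}}}
\newcommand{\DF}{\mathrm{D}_{\mathrm{FPP}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\convdis}{\xrightarrow{(d)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Outerplanar maps and random walks]{A random walk proof of the scaling limit of outerplanar maps with independent link-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
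Stufler proved that uniform outerplanar maps from subcritical classes, endowed with a first-passage percolation metric, converge to the continuum random tree, and he bounded the tail of their diameter. His argument transfers the corresponding theorems for conditioned Galton--Watson trees. We prove both statements in full generality without using any theorem on random trees. The lengths of the boundary paths from the vertices to the root form a random walk excursion, and a single linear inequality shows that distances to the root are nearly proportional to these lengths. We also evaluate the scaling constants for the graph metric and correct the value in the bipartite case.
\end{abstract}
\maketitle

\section{Introduction and main results}

Many random graphs that consist of small pieces joined at cut vertices have Aldous' continuum random tree (CRT) \cite{Al} as their scaling limit. For uniform outerplanar maps this was discovered by Caraceni \cite{Ca}, who worked with the encoding by bicoloured trees of \cite{BGH}. Stufler \cite{St} extended her theorem to subclasses and to random edge lengths, and added a tail-bound for the diameter. The purpose of this paper is to give a simpler proof of his result.

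The proof in \cite{St}, like that of Panagiotou, Stufler and Weller \cite{PSW} for subcritical graphs, views the graph as a decorated Galton--Watson tree and compares the two metrics along the spine of a size-biased tree. It then appeals to two substantial theorems: Aldous' invariance principle \cite{Al} and the height bound of Addario-Berry, Devroye and Janson \cite{ADJ}. The later generalization \cite[Thm.~6.60, Lem.~6.61]{St2}, which is still the reference for this regime in the recent work \cite{St3}, also proceeds by transfer from trees.

We compare distances with a quantity that is easier to handle than the height in a tree, namely the length of the path that leads back to the root along the outer face. Listed in the right order, these lengths are \emph{exactly} a random walk excursion. Both theorems on trees thereby become unnecessary. The comparison consists of one estimate, Lemma~\ref{le:dev}, which serves for the limit and the tail-bound alike. It requires no size-biased tree, no distinction between low and high vertices, and no separate bound for the diameters of blocks.

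We use the setting of \cite{St}. All maps are planar, connected and simple, and $|M|$ is the number of vertices of $M$. Unless it is a single vertex, a map carries an oriented \emph{root edge}, which starts at the \emph{root vertex} and has the \emph{outer face} on its right. The map is \emph{outerplanar} if this face is incident to all vertices. A \emph{block} is a maximal connected submap with at least one edge and no cut vertex. We root it at the first of its edges met on the tour of the outer face that begins with the root edge. The blocks of outerplanar maps are single edges and dissected polygons.

Fix a non-empty set $\cC^s$ of such rooted blocks, and let $\cM^s$ be the class of outerplanar maps with all blocks in $\cC^s$. Put
\[
\varphi(z)=\sum_{B\in\cC^s}z^{|B|},\qquad
\phi(z)=\frac{1}{1-\varphi(z)/z},\qquad
\psi(z)=\frac{z\phi'(z)}{\phi(z)},\qquad
\nu=\lim_{t\nearrow\rho_\phi}\psi(t),
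\]
where $\rho_\phi$ is the radius of convergence of $\phi$, and let $\mathbf{s}=\gcd\{i:[z^i]\phi(z)\ne0\}$. We write $\Mn$ for a uniform map from $\cM^s$ with $n$ vertices, and only consider $n$ for which such maps exist. The edges receive independent copies of a weight $\iota>0$ with \emph{finite exponential moments}, meaning that $\Ex{e^{t\iota}}<\infty$ for some $t>0$. The distance $\dF(u,v)$ is the least total weight of a path from $u$ to $v$, and $\DF$ is the associated diameter.

A continuous function $f:[0,1]\to[0,\infty)$ with $f(0)=f(1)=0$ defines the pseudo-metric
\[
d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f,\qquad s\le t.
\]
Let $\cT_f$ be the quotient metric space. The CRT is $\cT_\me$, with $\me$ a standard Brownian excursion.

\begin{theorem}[{\cite[Thm.~1.2]{St}}]\label{te:main}
Suppose that $\nu>1$. Then for some constant $\kappa>0$,
\[
(\Mn,\kappa n^{-1/2}\dF)\convdis(\cT_\me,d_\me)
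\]
in the Gromov--Hausdorff sense as $n\to\infty$ with $n\equiv1\bmod\mathbf{s}$. Furthermore, there exist $C,c>0$ such that
\[
\Pr{\DF(\Mn)\ge x}\le C\big(e^{-cx^2/n}+e^{-cx}\big)
\qquad\text{for all $n$ and all $x\ge0$.}
\]
The classes of all outerplanar maps and of bipartite outerplanar maps both have $\nu=\infty$.
\end{theorem}

The proof gives a formula for $\kappa$, which we evaluate in these two cases.

\begin{corollary}\label{co:const}
For the graph metric, $\kappa=9/(7\sqrt2)$ for unrestricted outerplanar maps and $\kappa=3\sqrt{\sqrt3-1}/(5-\sqrt3)$ for bipartite outerplanar maps.
\end{corollary}

The first value is Caraceni's. The second differs from \cite[Thm.~1.3]{St}, for a reason explained at the end of Section~\ref{sec:const}.

\subsection{Remarks on the method}
Several ingredients have precedents. The decomposition in Section~\ref{sec:bij} is a variant of the one in \cite{St}, and corresponds to the encoding by trees with a given number of leaves in \cite{St2,SS}. Our walk is of {\L}ukasiewicz type, and its relation to boundary lengths is familiar from looptrees \cite{CK,KR,Ma}. Other lattice path encodings of outerplanar maps were given by Geffner and Noy \cite{GN}. The idea of controlling heights by a {\L}ukasiewicz path was used for trees by Marckert and Mokkadem \cite{MM} to reprove Aldous' theorem, and in \cite{ADJ} to obtain tail-bounds. Lemma~\ref{le:dev} is a form of the exponential first moment bound for branching random walks \cite{Ki}. Our contribution is to apply such a comparison directly to the metric of the map, with a small negative drift that lets us sum over all vertices at once.

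The probabilistic results we take for granted are Doob's maximal inequality, Donsker's theorem, and three classical facts stated in Section~\ref{sec:walk}. No result of \cite{St} is used.

\section{A bijection between outerplanar maps and words}\label{sec:bij}

\subsection{The encoding}
Label the vertices of a block $B$ with $k=|B|$ so that the tour of its outer face reads $0,k-1,\dots,2,1,0$. Thus $0$ is the root vertex, and the tour needs $j$ further steps to return from $j$ to $0$.

Let $M\in\cM^s$ have at least one edge, and let $B$ be the block of its root edge. Deleting the edges of $B$ leaves one component $M_j$ for each vertex $j$ of $B$. By outerplanarity, $M_j$ lies in the unique outer corner of $B$ at $j$. Rooted at its first edge on the tour, if it has one, it is a map from $\cM^s$ with root vertex $j$. Conversely, arbitrary maps from $\cM^s$ may be inserted into the outer corners of any $B\in\cC^s$. This gives a bijective decomposition
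\begin{equation}\label{eq:dec}
M\longleftrightarrow(B;M_0,\dots,M_{k-1}).
\end{equation}

Suppose that the edges have positive weights. Let $h(v)=h_M(v)$ be the $\dF$-distance from $v$ to the root vertex, and let $d_B$ be the weighted distance within $B$. Set $\ell_M=0$ for the one-vertex map, and define $\ell=\ell_M$ in general by the second of the equations
\begin{equation}\label{eq:add}
h_M(v)=d_B(0,j)+h_{M_j}(v),\qquad
\ell_M(v)=j+\ell_{M_j}(v),\qquad v\in M_j.
\end{equation}
The first equation holds because $M_j$ meets the rest of $M$ only in $j$. In other words, $\ell(v)$ counts the edges of the path from $v$ to the root vertex that follows the boundary of each block in the direction of the tour.

We encode $M$ by a word $w(M)$ over the alphabet $\cC^s\cup\{\bullet\}$. The one-vertex map has the word $\bullet$, and otherwise
\[
w(M)=B\,w(M_{k-1})\cdots w(M_1)\,w(M_0).
\]
Each vertex of $M$ contributes one letter $\bullet$. This orders the vertices as $v_1,\dots,v_n$, with the root vertex last. Give the letter $\bullet$ the \emph{value} $-1$ and a letter $B$ the value $|B|-1$. The value of a word is the sum of the values of its letters. A word is \emph{admissible} if it has value $-1$ and no proper prefix of negative value.

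\begin{lemma}\label{le:word}
The function $w$ is a bijection from $\cM^s$ to the set of admissible words. The prefix of $w(M)$ that precedes the $i$th letter $\bullet$ has value $\ell(v_i)$.
\end{lemma}

\begin{proof}
The only admissible word beginning with $\bullet$ is $\bullet$ itself. Since no letter has value below $-1$, a word beginning with a block $B$ of size $k$ is admissible if and only if the remainder is a concatenation of $k$ admissible words. These are unique, as they end where the running value first reaches $k-2,\dots,0,-1$. This matches \eqref{eq:dec}. Moreover, the prefix preceding $w(M_j)$ has value $j$, which matches \eqref{eq:add}. Both claims follow by induction.
\end{proof}

For example, a triangle $T$ with a pendant edge $E$ at its vertex $2$ has the word $TE{\bullet}{\bullet}{\bullet}{\bullet}$, and $\ell$ takes the values $3,2,1,0$.

\subsection{Distances}
Define $L:[0,1]\to[0,\infty)$ by $L(0)=0$, $L(i/n)=\ell(v_i)$ for $1\le i\le n$, and linear interpolation. Note that $L(1)=0$. For a constant $a>0$, put
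\[
R=\max_{v\in M}|h(v)-a\ell(v)|,\qquad
J=1+\max_{1\le i\le n}\big|L(\tfrac in)-L(\tfrac{i-1}n)\big|.
\]
By Lemma~\ref{le:word}, a block $B$ causes an increment of $L$ of at least $|B|-2$. Hence the labels in all blocks are at most $J$.

\begin{lemma}\label{le:gh}
We have $\dGH((M,\dF),\cT_{aL})\le2(R+aJ)$.
\end{lemma}

\begin{proof}
Let $i<i'$. Iterate \eqref{eq:dec} until $v_i$ and $v_{i'}$ fall into different submaps. These are attached to a block $B$ at vertices with labels $j>j'$. Let $u$ and $u'$ be the vertices of $B$ with labels $0$ and $j$, and put
\[
b=\tfrac12\big(h(v_i)+h(v_{i'})-\dF(v_i,v_{i'})\big),\qquad
m=\min_{i\le t\le i'}\ell(v_t).
\]
Any path from $v_i$ to $v_{i'}$ passes through $j$ and $j'$, so $2b=2h(u)+d_B(0,j)+d_B(0,j')-d_B(j,j')$. The triangle inequality gives the first of the two relations
\[
h(u)\le b\le h(u'),\qquad \ell(u)\le m\le\ell(u').
\]
The second holds because $v_i,\dots,v_{i'}$ all lie in the submaps attached to $B$ at this step, and include $u'$, which is listed last in its submap. Since $\ell(u')-\ell(u)=j\le J$, we get $|b-am|\le R+aJ$, and therefore
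\[
|\dF(v_i,v_{i'})-d_{aL}(i/n,i'/n)|\le4R+2aJ.
\]
Now let $t\in(0,1]$ correspond to the vertex $v_{\lceil nt\rceil}$. As $d_{aL}(t,\lceil nt\rceil/n)\le aJ$, this correspondence has distortion at most $4R+4aJ$. The Gromov--Hausdorff distance is at most half of that.
\end{proof}

\section{Proof of Theorem~\ref{te:main}}

Throughout this section $\nu>1$. The letters $C,c$ denote positive constants that do not depend on $n$ or $x$ and may change from line to line.

\subsection{Sampling outerplanar maps with a random walk}\label{sec:walk}
Since $\psi(0)=0$, there is a $\tau\in(0,\rho_\phi)$ with $\psi(\tau)=1$. Both $\phi$ and $\varphi$ converge beyond $\tau$. Set $p=1/\phi(\tau)$. The definition of $\phi$ and the identity $\psi=1+(\varphi'-1)\phi$ give
\begin{equation}\label{eq:crit}
p+\sum_{B\in\cC^s}\tau^{|B|-1}=1,\qquad
\varphi'(\tau)=\sum_{B\in\cC^s}|B|\,\tau^{|B|-1}=1.
\end{equation}

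Draw an infinite sequence of independent letters, taking $\bullet$ with probability $p$ and $B$ with probability $\tau^{|B|-1}$. Let $S_0=0$, and let $S_i$ be the value of the prefix that ends with the $i$th letter $\bullet$. Then $S$ is a random walk whose steps are distributed like $\xi-1$, where
\[
\Ex{z^\xi}=p\sum_{m\ge0}\Big(\sum_{B\in\cC^s}(\tau z)^{|B|-1}\Big)^m=\phi(\tau z)/\phi(\tau).
\]
The steps have mean $\psi(\tau)-1=0$, span $\mathbf{s}$ and finite exponential moments. Their variance $\sigma^2=\tau\psi'(\tau)$ is positive because $\Pr{\xi=0}=p>0$. Let $\zeta=\min\{i:S_i=-1\}$.

If $|M|=n$, then the block letters of $w(M)$ have total value $n-1$. So the sequence begins with $w(M)$ with probability
\[
\pi(M)=p^n\tau^{n-1}.
\]
By Lemma~\ref{le:word} these events are disjoint, and their union over $|M|=n$ is $\{\zeta=n\}$. In particular, $\sum_M\pi(M)\le1$. As $\pi(M)$ depends only on $n$, conditioning on $\zeta=n$ produces the uniform map $\Mn$, and then
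\begin{equation}\label{eq:walk}
\ell(v_i)=S_i+1,\qquad1\le i\le n.
\end{equation}

Write $L_n$ for the function $L$ of $\Mn$. By \eqref{eq:walk}, the next lemma is only a list of well-known properties of random walk excursions; compare \cite{ADJ,Du}. For completeness we include its standard derivation from the following facts.
\begin{itemize}
\item \emph{The cycle lemma} \cite[Sec.~6.1]{Pi}. If $n$ integers, each at least $-1$, have sum $-1$, then exactly one of their $n$ cyclic shifts has no negative proper partial sum. It starts just after the first minimum of the partial sums.
\item \emph{The local limit theorem} \cite[\S49]{GK}. As $m\to\infty$, uniformly in $y\equiv-m\bmod\mathbf{s}$,
\[
\sigma\sqrt{2\pi m}\;\Pr{S_m=y}=\mathbf{s}\,e^{-y^2/(2\sigma^2m)}+o(1).
\]
\item \emph{Vervaat's theorem} \cite{Ve}. Cyclically shifting the increments of a Brownian bridge so as to start at its almost surely unique minimum yields $\me$.
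\end{itemize}

\begin{lemma}\label{le:walk}
We have $\Pr{\zeta=n}\ge cn^{-3/2}$ and $\Pr{\max L_n\ge x}\le Ce^{-cx^2/n}$ for $x\ge0$. Moreover, $L_n/(\sigma\sqrt n)\convdis\me$ in $C[0,1]$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. The cycle lemma and the local limit theorem give $\Pr{\zeta=n}=\Pr{S_n=-1}/n\ge cn^{-3/2}$. The cycle lemma also shows that the walk conditioned on $\zeta=n$ is obtained by shifting the \emph{bridge}, that is, the walk conditioned on $S_n=-1$, to its first minimum.

Let $m=\lceil n/2\rceil$. The first $m$ steps of the bridge have a density with respect to those of the unconditioned walk, and it is at most
\[
\sup_y\Pr{S_{n-m}=y}\,/\,\Pr{S_n=-1}\le C.
\]
The same holds for the last $m$ steps, read backwards. If $\max L_n\ge x$, then the maximum and minimum of the bridge differ by at least $x-1$, so a partial sum in one of these two halves has absolute value at least $(x-3)/2$. There are $K,\delta>0$ with $\Ex{e^{\pm\lambda S_1}}\le e^{K\lambda^2}$ for $0\le\lambda\le\delta$. For such $\lambda$, Doob's inequality yields
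\[
\Pr{\max L_n\ge x}\le C\exp(Kn\lambda^2-\lambda x/2).
\]
Since $\max L_n<n$ we may assume $x\le n$, and $\lambda=\min(\delta,1/(4K))\,x/n$ gives the second claim.

Finally, the rescaled and interpolated bridge converges to the Brownian bridge. Indeed, its finite-dimensional marginals converge by the local limit theorem, and each half is tight by Donsker's theorem and the density bound. The shift to the first minimum is continuous at paths with a unique minimum, so Vervaat's theorem gives the last claim.
\end{proof}

\subsection{A deviation inequality for the distances to the root}
By the second equation in \eqref{eq:crit}, there is a random pair $(\mB,\mj)$ that takes each value $(B,j)$ with $B\in\cC^s$ and $0\le j<|B|$ with probability $\tau^{|B|-1}$. Give $\mB$ independent edge weights and set
\[
\eta=d_\mB(0,\mj),\qquad a=\Ex{\eta}/\Ex{\mj}.
\]
The size $|\mB|$ has finite exponential moments because $\varphi$ converges beyond $\tau$. So do $\mj<|\mB|$ and $\eta$, the latter being at most the sum of the weights of $\mj$ boundary edges. In particular, $0<a<\infty$.

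\begin{lemma}\label{le:dev}
For each $\epsilon>0$ there are $C,c>0$ such that, for all $n$ and $x\ge0$,
\[
Z_{n,\epsilon}:=\max_{v\in\Mn}\big(|h(v)-a\ell(v)|-\epsilon\ell(v)\big)
\qquad\text{satisfies}\qquad
\Pr{Z_{n,\epsilon}\ge x}\le Cn^{3/2}e^{-cx}.
\]
\end{lemma}

\begin{proof}
Fix a sign and put $X_M(v)=\pm(h_M(v)-a\ell_M(v))-\epsilon\ell_M(v)$. The variable $X_\mB(\mj)=\pm(\eta-a\mj)-\epsilon\mj$ has mean $-\epsilon\Ex{\mj}<0$, and its moment generating function is finite near zero. Hence there is a $\lambda>0$ with
\[
g:=\Ex{e^{\lambda X_\mB(\mj)}}=\sum_{B\in\cC^s}\tau^{|B|-1}\sum_{j=0}^{|B|-1}\Ex{e^{\lambda X_B(j)}}<1.
\]
In the decomposition \eqref{eq:dec} we have $\pi(M)=\tau^{|B|-1}\prod_j\pi(M_j)$. By \eqref{eq:add}, we also have $X_M(v)=X_B(j)+X_{M_j}(v)$ for $v\in M_j$. These two summands are independent, as they involve disjoint sets of edges. Consider
\[
F_n=\sum_{M\in\cM^s,\ |M|\le n}\pi(M)\sum_{v\in M}\Ex{e^{\lambda X_M(v)}}.
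\]
This is finite, since there are finitely many terms and each expectation is a product of finite factors $\Ex{e^{\lambda X_B(j)}}$. The one-vertex map contributes $p$. For the other maps, the sum over $(B,j)$ gives at most $g$, the sum over $(M_j,v)$ at most $F_n$, and the sum over each remaining submap at most $\sum_M\pi(M)\le1$. Thus
\[
F_n\le p+gF_n,\qquad\text{that is,}\qquad F_n\le p/(1-g).
\]
Markov's inequality and Lemma~\ref{le:walk} now give
\[
\Pr{\max_v X_{\Mn}(v)\ge x}\le e^{-\lambda x}F_n/\Pr{\zeta=n}\le Cn^{3/2}e^{-\lambda x}.
\]
It remains to add the bounds for the two signs.
\end{proof}

\subsection{The tail-bound and the scaling limit}

\begin{proof}[Proof of Theorem~\ref{te:main}]
For $x\le\sqrt n$ the tail-bound holds as soon as $C$ is large enough. Let $x\ge\sqrt n$, so that $n^{3/2}\le x^3$. We have
\[
\DF(\Mn)\le2\max h\le2(a+1)\max L_n+2Z_{n,1}.
\]
By Lemmas~\ref{le:walk} and~\ref{le:dev}, the right-hand side reaches $x$ with probability at most $Ce^{-cx^2/n}+Cx^3e^{-cx}$. Adjusting the constants absorbs the factor $x^3$.

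For the limit, let $R_n$ and $J_n$ be the quantities $R$ and $J$ of $\Mn$. The sequence $L_n/\sqrt n$ is tight in $C[0,1]$, so $J_n/\sqrt n\to0$ in probability. For every $\epsilon>0$ we have
\[
R_n\le\epsilon\max L_n+Z_{n,\epsilon}.
\]
Here $\max L_n/\sqrt n$ is tight, and $Z_{n,\epsilon}/\sqrt n\to0$ in probability by Lemma~\ref{le:dev}. Hence $R_n/\sqrt n\to0$ in probability. With $\kappa=1/(a\sigma)$, Lemma~\ref{le:gh} shows that
\[
\dGH\big((\Mn,\kappa n^{-1/2}\dF),\ \cT_{L_n/(\sigma\sqrt n)}\big)\le2\kappa n^{-1/2}(R_n+aJ_n)
\]
tends to zero in probability. Matching equal times gives $\dGH(\cT_{f_1},\cT_{f_2})\le2\|f_1-f_2\|_\infty$, so Lemma~\ref{le:walk} implies $\cT_{L_n/(\sigma\sqrt n)}\convdis\cT_\me$. This proves the convergence. The two examples are checked in Section~\ref{sec:nu}.
\end{proof}

\section{Applications to unrestricted and bipartite maps}

\subsection{The parameter $\nu$}\label{sec:nu}
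Put $A(z)=\varphi(z)/z$. In a block other than the single edge, the inner face at the root edge has $m\ge2$ further edges. We direct them from the tail to the head of the root edge. Each is then the root edge of a smaller block, and each non-root vertex of the original block is a non-root vertex of exactly one of these $m$ blocks. A map is bipartite if and only if all inner faces of its blocks have even degree. Hence
\[
A=z+G(A),\qquad G(y)=\sum_{m\in I}y^m,
\]
with $I=\{2,3,4,\dots\}$ in the unrestricted case and $I=\{3,5,7,\dots\}$ in the bipartite case.

In both cases $G'$ increases from $0$ to $\infty$ on $[0,1)$. Let $y_0<1$ solve $G'(y_0)=1$ and set $z_0=y_0-G(y_0)$. The function $y-G(y)$ on $[0,y_0)$ has an analytic inverse on $[0,z_0)$. Since $A$ has non-negative coefficients, Pringsheim's theorem shows that it converges to this inverse on all of $[0,z_0)$. As $t\nearrow z_0$ we get $A(t)\nearrow y_0<1$ and $A'(t)=1/(1-G'(A(t)))\to\infty$. Therefore $\rho_\phi=z_0$ and $\psi(t)=tA'(t)/(1-A(t))\to\infty$. So $\nu=\infty$, and the proof of Theorem~\ref{te:main} is complete.

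\subsection{The scaling constants}\label{sec:const}
We have $\Pr{\mj\ne0}=p$ by \eqref{eq:crit}, and $\Ex{\mj}=\tau\varphi''(\tau)/2$. Differentiating $\psi=1+(\varphi'-1)\phi$ gives $\sigma^2=\tau\varphi''(\tau)/p$. Consequently
\[
\kappa=\frac1{a\sigma}=\frac{\sigma}{2\mu},\qquad\mu=\Ex{\eta\mid\mj\ne0},
\]
in agreement with \cite[Lem.~4.1]{St}. We evaluate $\mu$ by the recursion used in \cite{PSW,St}.

\begin{proof}[Proof of Corollary~\ref{co:const}]
Put $y=A(\tau)=1-p$ and $q=\tau/p=(y-G(y))/(1-y)$. The equation $\psi(\tau)=1$ reads $q=1-G'(y)$. It determines $y\in(0,y_0)$ because $\varphi'$ is strictly increasing. From $A'(\tau)=1/q$ and $A''(\tau)=G''(y)/q^3$ we obtain $\sigma^2=2+pG''(y)/q$.

Condition on $\mj\ne0$. Let $U$ and $V$ be the graph distances in $\mB$ from $\mj$ to the tail and to the head of the root edge, and let $D=U-V\in\{-1,0,1\}$. Then $\mu=\Ex{U}$. With probability $q$ the block is a single edge and $(U,V)=(1,0)$. Otherwise $\mj$ is a non-root vertex of one of the smaller blocks, which has $l$ others before it and $r$ after it. Each pair $(l,r)$ with $l+r+1\in I$ has probability $y^{l+r}$. Given this pair, the variables $(U',V',D')$ of the smaller block are distributed like $(U,V,D)$, and
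\[
U=\min(l+U',\,1+r+V'),\qquad V=\min(1+l+U',\,r+V').
\]
Equivalently,
\[
D=\operatorname{sgn}(l-r+D'),\qquad U+V=U'+V'+l+r-|l-r+D'|+|D|.
\]
The event $l=r$ has probability $\alpha=y^2/(1-y^2)$. The event $l=r+1$ has probability $\beta=y/(1-y^2)$ in the unrestricted case and $\beta=0$ in the bipartite case. In both cases
\[
\sum_{l+r+1\in I}y^{l+r}\min(l,r)=\sum_{t\ge1}y^{2t}(1+G'(y))=\alpha(2-q).
\]
Write $\theta=\Pr{D=0}$. Taking expectations and using the symmetry between $l$ and $r$ gives
\begin{gather*}
\theta=\alpha\theta+\beta(1-\theta),\qquad
\Ex{D}=q+(\alpha+\beta)\Ex{D},\\
q\,\Ex{U+V}=(1-\alpha)(1-\theta)+2\alpha(2-q).
\end{gather*}
The solutions are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccccccc}
 & y & q & \sigma^2 & \theta & \Ex{D} & \Ex{U+V} & \mu\\ \hline
\text{unrestricted} & \frac14 & \frac29 & 18 & \frac29 & \frac13 & \frac{13}3 & \frac73\\
\text{bipartite} & \frac{\sqrt3-1}2 & \frac{2(\sqrt3-1)}3 & 9(\sqrt3-1) & 0 & \frac1{\sqrt3} & 5-\frac4{\sqrt3} & \frac{5-\sqrt3}2
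\end{array}
\]
Substituting into $\kappa=\sigma/(2\mu)$ yields the stated values.
\end{proof}

In Section~4.3 of the arXiv version of \cite{St}, the probability of the single edge in the bipartite case is evaluated as $(1-y^2-y^3)/(1-y^2)$. This is $1-G(y)$, whereas the probability equals $q=1-G'(y)$. The difference accounts for the value $\mu=\frac{23}8-\frac7{24}\sqrt3$ obtained there. It affects only the explicit bipartite constant.

\end{document}
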